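\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\lmax}{\lambda_{\max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A single-mixture approach to dimension-free\\ self-normalized concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the log-determinant inequalities of Chugg and Ramdas
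for vector-valued sub-$\psi$ processes. The original proof uses a variational
(PAC-Bayes) argument for each fixed value of a parameter $\lambda$, followed by
stitching. We instead integrate once, against a radial density built from
$\psi$, and bound the integral by an affine change of variables. This gives
their line-crossing inequality, with the same constants, for all $\lambda$
simultaneously. Their stitched bound follows by optimizing over $\lambda$, and
no longer needs its iterated logarithm or its normalization hypothesis. The
same calculation also gives the Bernstein-type behavior for sub-gamma processes
that they left as an open question.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Self-normalized inequalities control a random vector $S_t\in\R^d$ in the
geometry of its accumulated variance $V_t$. For sub-Gaussian processes, the
standard result \cite{PKL04,APS11} bounds $\|S_t\|^2_{(V_t+U_0)^{-1}}$ at all
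times by a log-determinant, where $U_0$ is a fixed regularizer. Its proof is one
Gaussian integral.

Chugg and Ramdas \cite{CR} obtained log-determinant bounds for sub-$\psi$
processes, a much larger class that allows, for instance, gamma and Poisson
tails. Their proof has two stages. A variational argument with two nested
ellipsoids gives a bound involving a parameter $\lambda$, which must be fixed in
advance. A stitching argument then divides time into epochs, tunes $\lambda$ in
each, and takes a union bound. The sub-Gaussian case needs neither stage, so it
is natural to ask:
\begin{quote}
\emph{Is one integral also enough for general sub-$\psi$ processes?}
\end{quote}
We show that it is. With a suitable mixing density, a change of variables turns
the mixture into a determinant times an integral that is at least the
normalizing constant of the density. That constant cancels and is never
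computed. The parameter $\lambda$ enters only through the change of variables,
so it can be chosen after seeing the data.

\subsection{History \& Related Work}

The method of mixtures goes back to Robbins and Siegmund \cite{RS70}. De la
Pe\~na, Klass and Lai \cite{PKL04} and Abbasi-Yadkori, P\'al and Szepesv\'ari
\cite{APS11} used Gaussian mixtures to obtain the sub-Gaussian bound. Mixtures
under weaker tail conditions appear in \cite{PKL09}, where the resulting
boundaries are implicit. The sub-$\psi$ condition is due to Howard et
al.~\cite{HRMS20}. Whitehouse, Wu and Ramdas \cite{WWR} treated its vector form
by covering and stitching, obtaining bounds in terms of $d\log\kappa(V_t)$,
where $\kappa$ is the condition number.

Several works assume more than the sub-$\psi$ condition. In
\cite{FACF20,Z,ASAJ,MGR}, each increment is a predictable vector times a scalar
noise. Janz \cite{J} allows general bounded increments in a Hilbert space and
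constructs a Bennett-type supermartingale directly. His bound needs no
stitching, and in that setting it has better constants than ours and no factor
$(1-\sqrt{\alpha_t})^{-1}$. He also shows that his process need not be a
supermartingale under directional sub-Poisson or sub-gamma conditions alone. We
know of no proof of the theorems of \cite{CR} in their full generality other
than the original one. Table~\ref{tab:work} summarizes the closest results.

\begin{table}[t]
\centering\small
\renewcommand\arraystretch{1.15}
\begin{tabular}{r|c|c}
 & \emph{Condition} & \emph{Technique}\\ \hline
de la Pe\~na et al.\ \cite{PKL04} & sub-Gaussian & Gaussian mixture\\
Abbasi-Yadkori et al.\ \cite{APS11} & sub-Gaussian & Gaussian mixture\\
Faury et al.\ \cite{FACF20} & bounded scalar noise & truncated Gaussian mixture\\
Ziemann \cite{Z} & bounded scalar noise & variational\\
Janz \cite{J} & bounded increments & direct supermartingale\\
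Whitehouse et al.\ \cite{WWR} & sub-$\psi$ & covering and stitching\\
Chugg and Ramdas \cite{CR} & sub-$\psi$ & variational and stitching\\
\textbf{This paper} & sub-$\psi$ & one radial mixture
\end{tabular}
\caption{Assumptions and techniques behind related self-normalized bounds.}
\label{tab:work}
\end{table}

Our proof borrows from several of these sources. Faury et al.\ \cite{FACF20}
bound a truncated Gaussian mixture from below by shifting the variable of
integration and using symmetry to discard a linear term. Their bound carries an
additive term proportional to $d$. Mixing densities of the form $e^{-c\psi}$ are
familiar as conjugate priors \cite{HRMS21,CSMG23}. From \cite{CR} we take the
use of the monotonicity of $\psi(\lambda)/\lambda^2$, as well as the scale and
shift in our substitution. These correspond to their inner ellipsoid, a device
that appears earlier in the work of Ziemann \cite{Z}. What we add is the choice
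of radial density and a pointwise estimate that compares it with its shifted
image for every $\lambda$.

\subsection{Contributions and outline}

Section~\ref{sec:prelim} fixes the setting and records two elementary tools.
Section~\ref{sec:warmup} illustrates the method on sub-Gaussian processes.

Section~\ref{sec:general} contains the results. Theorem~\ref{thm:main} is the
line-crossing inequality \cite[Theorem 4.1]{CR}, made simultaneous in $\lambda$.
Corollary~\ref{cor:conj} strengthens the stitched bound
\cite[Theorem 4.5]{CR}. The proofs use no change-of-measure inequality,
divergence or covariance calculation, epochs, or union bound.
Proposition~\ref{prop:bern}, which the main proof does not need, answers the
question in \cite[Section 4.3]{CR}.

Complete proofs are in Appendix~\ref{app:proofs}. The only probabilistic result
they take for granted is optional stopping at bounded times.

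\section{Preliminaries}
\label{sec:prelim}

Time is discrete, and all processes are adapted to a filtration
$(\mathcal F_t)_{t\ge0}$. Let $0<\lmax\le\infty$ and
$\psi:[0,\lmax)\to[0,\infty)$.

\begin{definition}[Sub-$\psi$ process]
\label{def:subpsi}
Let $S_t\in\R^d$, and let $V_t$ be a positive semidefinite $d\times d$ matrix.
The pair $(S_t,V_t)$ is \emph{sub-$\psi$} if, for each unit vector $\theta$ and
each $\lambda\in[0,\lmax)$, there is a nonnegative supermartingale
$L^\lambda(\theta)$ with $L_0^\lambda(\theta)\le1$ such that
\[
\exp\{\lambda\la\theta,S_t\ra-\psi(\lambda)\la\theta,V_t\theta\ra\}
\le L^\lambda_t(\theta)\qquad\text{for all }t\ge0 .
\]
\end{definition}

Set $q(r)=\psi(r)/r^2$ for $r>0$ and $q(0)=0$. We call $\psi$
\emph{super-Gaussian} if $\psi(0)=0$, $\psi$ is not identically zero, and $q$ is
nondecreasing. The theorems of \cite{CR} assume these properties together with
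strict convexity and smoothness, which we will not need.

Our first tool is the usual maximal inequality for mixtures; see, e.g.,
\cite{APS11}. Appendix~\ref{pf:mix} recalls the proof.

\begin{proposition}[Mixture Template]
\label{prop:mix}
Let $\nu$ be a fixed probability measure on a Borel set $K\subseteq\R^d$, and
let $Z_t(x)\ge0$ be $\mathcal F_t\otimes\mathcal B(K)$-measurable. Suppose that,
for each $x$, $(Z_t(x))_{t\ge0}$ is dominated by a nonnegative supermartingale
with initial value at most one. Put $M_t=\int Z_t(x)\,\nu(\mathrm dx)$. Then,
for $\delta\in(0,1)$,
\[
P(M_t\le1/\delta\text{ for all }t\ge0)\ge1-\delta .
\]
\end{proposition}

The second tool is symmetry. Let $B=-B$ be a Borel set, and let $f\ge0$ be even
and $h$ be odd, both measurable. Averaging over $z$ and $-z$ gives
\begin{equation}
\label{eq:sym}
\int_B f(z)e^{h(z)}\dd z=\int_B f(z)\cosh h(z)\dd z\ge\int_B f(z)\dd z .
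\end{equation}

\textbf{Notation.} We write $\|x\|$ for the Euclidean norm and
$\|x\|_A^2=\la x,Ax\ra$. The extreme eigenvalues of $A$ are $\gamma_{\min}(A)$
and $\gamma_{\max}(A)$, and $\kappa(A)=\gamma_{\max}(A)/\gamma_{\min}(A)$.
Throughout, $U_0$ is a fixed positive definite matrix, $\delta\in(0,1)$,
$\upsilon=\gamma_{\min}(U_0)$ and $\hV_t=V_t+U_0$. As in \cite{CR}, put
\[
\alpha_t=\sup_{x\ne0}\frac{\|x\|^2_{U_0}}{\|x\|^2_{\hV_t}}\in(0,1],\qquad
g_t=\sqrt\upsilon\,(1-\sqrt{\alpha_t}),\qquad
\Delta_t=\frac12\log\frac{\det\hV_t}{\det U_0}+\log\frac1\delta>0 .
\]
A bound with $g_t$ or $1-\sqrt{\alpha_t}$ in its denominator is read as
$+\infty$ when $\alpha_t=1$. Our bounds hold for all $t$ on one event, so they
also hold at every finite stopping time.

\section{Warmup: Sub-Gaussian Processes}
\label{sec:warmup}

Suppose that $\psi(\lambda)=\lambda^2/2$ and $\lmax=\infty$. Mixing
$\exp\{\la x,S_t\ra-\frac12\|x\|_{V_t}^2\}$ over $N(0,U_0^{-1})$ gives
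\[
M_t=\frac{\sqrt{\det U_0}}{C}\int_{\R^d}
\exp\Big\{\la x,S_t\ra-\tfrac12\|x\|^2_{\hV_t}\Big\}\dd x,
\qquad C=\int_{\R^d}e^{-\|z\|^2/2}\dd z .
\]
Let $w=\hV_t^{-1/2}S_t$, take any $m\in\R^d$, and substitute
$x=\hV_t^{-1/2}(z+m)$. The exponent becomes
\[
\Big(\la m,w\ra-\tfrac12\|m\|^2\Big)-\tfrac12\|z\|^2+\la z,w-m\ra .
\]
The first term is constant, the second reproduces $C$, and the third is odd. By
\eqref{eq:sym} and Proposition~\ref{prop:mix}, with probability at least
$1-\delta$,
\[
\la m,w\ra-\tfrac12\|m\|^2\le\Delta_t\qquad\text{for all $t$ and all $m$.}
\]
The choice $m=w$ gives the classical bound
$\|S_t\|^2_{\hV_t^{-1}}\le2\Delta_t$ of \cite{PKL04,APS11}.

The value of $C$ played no role. For general $\psi$ it will be enough to bound
the exponent from below by three terms of the same kinds.

\section{General \texorpdfstring{Sub-$\psi$}{Sub-psi} Processes}
\label{sec:general}

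\subsection{A line-crossing inequality for all
\texorpdfstring{$\lambda$}{lambda} at once}

The following is our main result. Its proof is in Appendix~\ref{pf:main}.

\begin{theorem}
\label{thm:main}
Let $(S_t,V_t)$ be sub-$\psi$ with $\psi$ super-Gaussian. With probability at
least $1-\delta$, simultaneously for all $t\ge0$ and all $\lambda\in(0,\lmax)$,
\begin{equation}
\label{eq:main}
\lambda g_t\,\|S_t\|_{\hV_t^{-1}}\le\Delta_t+2\upsilon\psi(\lambda).
\end{equation}
\end{theorem}

Fixing $\lambda$ and dividing by $\lambda g_t$ gives exactly
\cite[Theorem 4.1]{CR}.

\begin{remark}
\label{rem:sharp}
For a $\lambda$ fixed in advance, \cite[Remark 4.3]{CR} observes that the
constant $2$ can be lowered to $1+(1-\sqrt{\alpha_t})^2$. Our substitution
recovers this too, on replacing the mixing density by a uniform one; see
Appendix~\ref{pf:sharp}. That special case is essentially the first stage of
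\cite{CR}, written as a mixture.
\end{remark}

Here is the idea of the proof. We mix over the density proportional to
$\exp\{-2\upsilon\psi(\|x\|_{U_0}/\sqrt\upsilon)\}$ and substitute as in
Section~\ref{sec:warmup}, with a shift of length $(1-\sqrt{\alpha_t})\lambda$.
Up to an odd function of $z$, the variance term and the mixing density together
then cost at most
\[
2\upsilon\psi\big(\max\{\|z\|,\lambda\}\big)
\le2\upsilon\psi(\|z\|)+2\upsilon\psi(\lambda).
\]
The first summand reproduces the normalizing constant. The second is the last
term of \eqref{eq:main}.

\subsection{Optimizing \texorpdfstring{$\lambda$}{lambda} without stitching}

Let $\psi^*(u)=\sup_{0\le\lambda<\lmax}\{\lambda u-\psi(\lambda)\}$ and
$(\psi^*)^{-1}(y)=\inf\{u\ge0:\psi^*(u)\ge y\}$, with $\inf\emptyset=\infty$.
Since Theorem~\ref{thm:main} covers every $\lambda$, we can take a supremum in
\eqref{eq:main}. The details are in Appendix~\ref{pf:conj}.

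\begin{corollary}
\label{cor:conj}
Under the assumptions of Theorem~\ref{thm:main}, with probability at least
$1-\delta$, for all $t\ge0$,
\begin{equation}
\label{eq:conj}
\|S_t\|_{\hV_t^{-1}}\le\frac{2\sqrt\upsilon}{1-\sqrt{\alpha_t}}\,
(\psi^*)^{-1}\!\left(\frac{\Delta_t}{2\upsilon}\right).
\end{equation}
\end{corollary}

The stitched bound \cite[Theorem 4.5]{CR} assumes in addition that
$\hV_t\succeq I_d$, and concludes \eqref{eq:conj} with $\Delta_t$ replaced by
\[
D_t=\Delta_t+1+2\log\big(1+\log_2\det\hV_t\big).
\]
Under that assumption $D_t\ge\Delta_t+1$. As $(\psi^*)^{-1}$ is nondecreasing,
Corollary~\ref{cor:conj} implies their theorem.

\subsection{A note on the linear term}

Consider the sub-gamma function $\psi_{G,c}(\lambda)=\lambda^2/(2(1-c\lambda))$,
with $c>0$ and $\lmax=1/c$. The bound of \cite[Corollary 4.6]{CR} has a linear
term $cD_t/\sqrt\upsilon$. Its authors suggested that the denominator should be
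of order $\sqrt{\gamma_{\min}(V_t)}$, and asked for such a bound with additive
dependence on the log-determinant and $\log(1/\delta)$. One is obtained by
keeping a factor that the proof of Theorem~\ref{thm:main} bounds by one; see
Appendix~\ref{pf:bern}.

\begin{proposition}
\label{prop:bern}
Let $\beta_t=1-(1-\sqrt{\alpha_t})^2\in(0,1]$. Under the assumptions of
Theorem~\ref{thm:main}, with probability at least $1-\delta$, for all $t\ge0$
and all $\mu\in(0,\lmax)$,
\begin{equation}
\label{eq:beta}
\mu\beta_tg_t\,\|S_t\|_{\hV_t^{-1}}\le\beta_t^2\Delta_t+2\upsilon\psi(\mu).
\end{equation}
If $\psi=\psi_{G,c}$, then on the same event
\begin{equation}
\label{eq:bern}
\|S_t\|_{\hV_t^{-1}}\le\frac{2}{1-\sqrt{\alpha_t}}
\left(\sqrt{\Delta_t}
+\frac{c\sqrt{\kappa(U_0)}\,\Delta_t}{\sqrt{\gamma_{\min}(\hV_t)}}\right).
\end{equation}
\end{proposition}

For example, let $U_0=I_d$ and $V_t=tI_d$ with $t\ge1$. Then \eqref{eq:bern}
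gives $\|S_t/t\|\lesssim\sqrt{\Delta_t/t}+c\Delta_t/t$, where
$\Delta_t=\frac d2\log(1+t)+\log(1/\delta)$. This has the form of a Bernstein
inequality.

\section{Conclusion}

The line-crossing and stitched bounds of \cite{CR} both follow from one mixture
and one substitution, and their applications carry over with $\Delta_t$ in place
of $D_t$. Two limitations of the original results remain. The factor
$(1-\sqrt{\alpha_t})^{-1}$ makes the bounds vacuous while $V_t$ is singular.
The proof also uses Lebesgue measure, so it is confined to finite dimensions.

{\small
\begin{thebibliography}{99}

\bibitem{APS11}
Y.~Abbasi-Yadkori, D.~P\'al, and C.~Szepesv\'ari.
Improved algorithms for linear stochastic bandits.
\emph{Advances in Neural Information Processing Systems}, 24, 2011.

\bibitem{ASAJ}
A.~Akhavan, A.~Shidani, A.~Ayoub, and D.~Janz.
Bernstein-type dimension-free concentration for self-normalised martingales.
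arXiv:2507.20982, 2025.

\bibitem{CSMG23}
S.~R. Chowdhury, P.~Saux, O.-A. Maillard, and A.~Gopalan.
Bregman deviations of generic exponential families.
\emph{Conference on Learning Theory}, 2023.

\bibitem{CR}
B.~Chugg and A.~Ramdas.
A variational approach to dimension-free self-normalized concentration.
\emph{Transactions on Machine Learning Research}; arXiv:2508.06483.
Numbering refers to the published version.

\bibitem{PKL04}
V.~H. de la Pe\~na, M.~J. Klass, and T.~L. Lai.
Self-normalized processes: exponential inequalities, moment bounds and iterated
logarithm laws. \emph{Annals of Probability}, 32(3A):1902--1933, 2004.

\bibitem{PKL09}
V.~H. de la Pe\~na, M.~J. Klass, and T.~L. Lai.
Theory and applications of multivariate self-normalized processes.
\emph{Stochastic Processes and their Applications}, 119(12):4210--4227, 2009.

\bibitem{FACF20}
L.~Faury, M.~Abeille, C.~Calauz\`enes, and O.~Fercoq.
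Improved optimistic algorithms for logistic bandits.
\emph{International Conference on Machine Learning}, 2020.

\bibitem{HRMS20}
S.~R. Howard, A.~Ramdas, J.~McAuliffe, and J.~Sekhon.
Time-uniform Chernoff bounds via nonnegative supermartingales.
\emph{Probability Surveys}, 17:257--317, 2020.

\bibitem{HRMS21}
S.~R. Howard, A.~Ramdas, J.~McAuliffe, and J.~Sekhon.
Time-uniform, nonparametric, nonasymptotic confidence sequences.
\emph{Annals of Statistics}, 49(2):1055--1080, 2021.

\bibitem{J}
D.~Janz.
Self-normalised Bennett inequalities for Hilbert-valued martingales.
arXiv:2608.15874, 2026.

\bibitem{MGR}
D.~Martinez-Taboada, T.~Gonzalez, and A.~Ramdas.
Vector-valued self-normalized concentration inequalities beyond sub-Gaussianity.
\emph{Algorithmic Learning Theory}, 2026.

\bibitem{RS70}
H.~Robbins and D.~Siegmund.
Boundary crossing probabilities for the Wiener process and sample sums.
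\emph{Annals of Mathematical Statistics}, 41(5):1410--1429, 1970.

\bibitem{WWR}
J.~Whitehouse, Z.~S. Wu, and A.~Ramdas.
Time-uniform self-normalized concentration for vector-valued processes.
arXiv:2310.09100, 2023.

\bibitem{Z}
I.~Ziemann.
A vector Bernstein inequality for self-normalized martingales.
arXiv:2412.20949.

\end{thebibliography}
}

\appendix

\section{Omitted Proofs}
\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:mix}}
\label{pf:mix}

Let $\sigma=\inf\{t:M_t>1/\delta\}$, a stopping time. For each $x$ and $n$,
optional stopping of the dominating supermartingale gives
$\E Z_{\sigma\wedge n}(x)\le1$. By Markov's inequality and Tonelli's theorem,
\[
P(\sigma\le n)\le\delta\,\E M_{\sigma\wedge n}
=\delta\int\E Z_{\sigma\wedge n}(x)\,\nu(\mathrm dx)\le\delta .
\]
Now let $n\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{pf:main}

Write $\|x\|_0=\|x\|_{U_0}/\sqrt\upsilon$, so that $\|x\|\le\|x\|_0$. Let
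\[
K=\{x:\|x\|_0<\lmax\},\qquad B=\{z:\|z\|<\lmax\},\qquad
C=\int_Be^{-2\upsilon\psi(\|z\|)}\dd z .
\]
We have $0<C<\infty$, because $q(r_0)>0$ for some $r_0$, and
$\psi(r)\ge q(r_0)r^2$ for $r\ge r_0$.

\paragraph{The mixture.}
For $x\in K$, let
\[
Z_t(x)=\exp\big\{\la x,S_t\ra-q(\|x\|_0)\|x\|^2_{V_t}\big\}.
\]
Then $Z_t(0)=1$. For $x\ne0$, the inequality $q(\|x\|_0)\ge q(\|x\|)$ gives
$Z_t(x)\le L_t^{\|x\|}(x/\|x\|)$. Let $\nu$ be the probability measure on $K$
with density $C^{-1}\sqrt{\det(U_0/\upsilon)}\,e^{-2\upsilon\psi(\|x\|_0)}$.
Since $\upsilon\psi(\|x\|_0)=q(\|x\|_0)\|x\|_{U_0}^2$,
Proposition~\ref{prop:mix} shows that, with probability at least $1-\delta$, for
all $t$,
\begin{equation}
\label{eq:event}
\frac{\sqrt{\det(U_0/\upsilon)}}{C}\int_K
\exp\big\{\la x,S_t\ra-q(\|x\|_0)\|x\|^2_{V_t+2U_0}\big\}\dd x\le\frac1\delta .
\end{equation}
This event does not involve $\lambda$, and the rest of the proof is
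deterministic.

\paragraph{The substitution.}
Fix $t$ and $\lambda\in(0,\lmax)$. Put $a=\sqrt{\alpha_t}$, $b=1-a$ and
$w=\hV_t^{-1/2}S_t$. Thus $\|w\|=\|S_t\|_{\hV_t^{-1}}$ and
$g_t=b\sqrt\upsilon$. Choose $m$ with $\|m\|=b\lambda$ and
$\la m,w\ra=b\lambda\|w\|$. For $z\in B$, set
\[
x=\sqrt\upsilon\,\hV_t^{-1/2}(z+m),\qquad r=\max\{\|z\|,\lambda\}.
\]
Then $\|x\|_{\hV_t}=\sqrt\upsilon\,\|z+m\|$, and
$\|x\|_{U_0}\le a\|x\|_{\hV_t}$ by the definition of $\alpha_t$. Hence
\begin{equation}
\label{eq:radius}
\|x\|_0\le a\|z+m\|\le a(1+b)r=(1-b^2)r\le r ,
\end{equation}
so $x\in K$ and $q(\|x\|_0)\le q(r)$. Next,
$\|z+m\|^2\le(1+b^2)r^2+2\la z,m\ra$, and
$(1+a^2)(1+b^2)\le1+(a+b)^2=2$ because $a^2b^2\le2ab$. Therefore
\begin{equation}
\label{eq:quad}
\|x\|^2_{V_t+2U_0}=\|x\|^2_{\hV_t}+\|x\|^2_{U_0}
\le\upsilon(1+a^2)\|z+m\|^2
\le2\upsilon r^2+2\upsilon(1+a^2)\la z,m\ra .
\end{equation}
Finally, $\la x,S_t\ra=\lambda g_t\|w\|+\sqrt\upsilon\la z,w\ra$ and
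$q(r)r^2=\psi(r)\le\psi(\lambda)+\psi(\|z\|)$. So the exponent in
\eqref{eq:event} is at least
\begin{equation}
\label{eq:exponent}
\big(\lambda g_t\|w\|-2\upsilon\psi(\lambda)\big)-2\upsilon\psi(\|z\|)+h(z),
\end{equation}
where $h(z)=\sqrt\upsilon\la z,w\ra-2\upsilon(1+a^2)q(r)\la z,m\ra$. The
function $h$ is odd, since $r$ depends on $z$ only through $\|z\|$.

\paragraph{The integral.}
The affine map $z\mapsto x$ sends $B$ into $K$ and has Jacobian
$\det(\hV_t/\upsilon)^{-1/2}$. Restricting the integral in \eqref{eq:event} to
the image of $B$ and using \eqref{eq:exponent}, we get
\[
\frac1\delta\ge\sqrt{\frac{\det U_0}{\det\hV_t}}\;
e^{\lambda g_t\|w\|-2\upsilon\psi(\lambda)}\cdot
\frac1C\int_Be^{-2\upsilon\psi(\|z\|)}e^{h(z)}\dd z .
\]
By \eqref{eq:sym}, the last integral is at least $C$. Taking logarithms gives
\eqref{eq:main}. \qed

\subsection{Proof of Corollary~\ref{cor:conj}}
\label{pf:conj}

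Put $u=g_t\|S_t\|_{\hV_t^{-1}}/(2\upsilon)$ and $y=\Delta_t/(2\upsilon)>0$.
Theorem~\ref{thm:main} says that $\psi^*(u)\le y$. If $0\le v<u$, then
$\psi\ge0$ gives $\psi^*(v)\le(v/u)\psi^*(u)<y$. Hence
$u\le(\psi^*)^{-1}(y)$, which is \eqref{eq:conj}. \qed

\subsection{Proof of Remark~\ref{rem:sharp}}
\label{pf:sharp}

Fix $\lambda$, and mix the same $Z_t(x)$ over the uniform distribution on
$\{\|x\|_0\le\lambda\}$. Use the substitution of Appendix~\ref{pf:main} on the
ball $\{\|z\|\le\lambda\}$, where $r=\lambda$. By \eqref{eq:radius}, $x$ lies in
the support of the mixture, and
\[
q(\|x\|_0)\|x\|^2_{V_t}\le\upsilon q(\lambda)\|z+m\|^2
\le(1+b^2)\upsilon\psi(\lambda)+2\upsilon q(\lambda)\la z,m\ra .
\]
The terms linear in $z$ are discarded by \eqref{eq:sym}, and the volume of the
ball cancels. The mixture is therefore at least
$(\det U_0/\det\hV_t)^{1/2}\exp\{\lambda g_t\|w\|-(1+b^2)\upsilon\psi(\lambda)\}$.
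By Proposition~\ref{prop:mix}, with probability at least $1-\delta$, for all
$t$,
\[
\lambda g_t\|S_t\|_{\hV_t^{-1}}
\le\Delta_t+\big(1+(1-\sqrt{\alpha_t})^2\big)\upsilon\psi(\lambda).
\]
This is the claimed bound. \qed

\subsection{Proof of Proposition~\ref{prop:bern}}
\label{pf:bern}

Work on the event \eqref{eq:event}, and write $\beta=\beta_t=1-b^2$. Make the
substitution of Appendix~\ref{pf:main} with $\lambda=\mu/\beta$, which may now
exceed $\lmax$. By \eqref{eq:radius},
\[
\|x\|_0\le\beta r=\max\{\beta\|z\|,\mu\}<\lmax .
\]
So $x\in K$, and we can use $q(\beta r)$ in place of $q(r)$. Inequality
\eqref{eq:quad} is unchanged. Considering the cases $r=\lambda$ and $r=\|z\|$
separately,
\[
q(\beta r)r^2\le\psi(\mu)/\beta^2+\psi(\|z\|).
\]
Thus \eqref{eq:exponent} holds with $\psi(\mu)/\beta^2$ in place of
$\psi(\lambda)$, and with $q(\beta r)$ in the definition of $h$, which is still
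odd. Integrating as before gives
$\lambda g_t\|w\|\le\Delta_t+2\upsilon\psi(\mu)/\beta^2$. Multiplying by
$\beta^2$ proves \eqref{eq:beta}.

For $\psi=\psi_{G,c}$, put $y=\beta^2\Delta_t/(2\upsilon)$ and take
$\mu=\sqrt{2y}/(1+c\sqrt{2y})\in(0,1/c)$. Then
$(y+\psi(\mu))/\mu=\sqrt{2y}+cy$, and \eqref{eq:beta} becomes
\[
(1-\sqrt{\alpha_t})\,\|S_t\|_{\hV_t^{-1}}
\le2\sqrt{\Delta_t}+\frac{c\beta\Delta_t}{\sqrt\upsilon}.
\]
Since
$\beta\le2\sqrt{\alpha_t}\le2\big(\gamma_{\max}(U_0)/\gamma_{\min}(\hV_t)\big)^{1/2}$,
this implies \eqref{eq:bern}. \qed

\end{document}
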